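\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mcg}{\mathrm{Mod}_g}
\newcommand{\mc}{\mathbf{g}}
\newcommand{\mff}{\mathbf{f}}
\newcommand{\T}{\mathcal{T}_g}
\newcommand{\mf}{\mathcal{MF}_g}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbf{R})}
\newcommand{\SO}{\mathrm{SO}(2)}
\newcommand{\hmu}{\widehat{\mu}}

\begin{document}

\title[Optimal error terms for geometric intersection numbers]{Optimal error terms for geometric intersection numbers along mapping class group orbits}
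\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arana--Herrera proved that, outside a sparse set of mapping classes, the intersection number of a geodesic current with the image of a closed curve can be read off from a Teichmüller geodesic, up to a power saving error. We find the optimal form of this theorem. If the geodesic has length $r$, an error term $O(e^{\theta r})$ is valid if and only if $\theta$ exceeds the second odd Lyapunov exponent of the principal stratum. The estimate holds for all pairs of geodesic currents, outside a single sparse set. If any power saving is accepted, the optimal growth exponent of the exceptional set in genus $g$ is $6g-7$. These results come from an expansion with bounded remainder that holds for every mapping class.
\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

The lattice points of the mapping class group in Teichmüller space were counted by Athreya, Bufetov, Eskin, and Mirzakhani \cite{ABEM12}, and with a power saving error term by Arana--Herrera \cite{Ara20}. To pass from lattice points to closed curves, Arana--Herrera proved a tracking principle \cite{Ara21a}: the intersection numbers of the image of a curve under a typical mapping class are approximately determined by the associated Teichmüller geodesic. This principle is the basis of the effective counts of filling closed geodesics in \cite{Ara21b}. Its proof gives an unspecified power saving, outside a set of mapping classes that depends on the curve and whose size is bounded by another unspecified power saving.

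In this paper we determine the best error term and the best size of the exceptional set. We also remove the dependence on the curve, which may be replaced by any geodesic current. The main point is that, along any Teichmüller geodesic segment in the principal stratum whose endpoints are thick, geometric intersection numbers agree with algebraic intersection numbers on a double cover up to a bounded error.

\subsection*{Statement of the main theorem.}
Throughout, $S_g$ is a closed, connected, oriented surface of genus $g\ge2$. We write $\mcg$ for its mapping class group, $(\T,d_{\mathcal T})$ for its Teichmüller space with the Teichmüller metric, and $\mf$ for its space of non-zero measured foliations. Closed curves, always assumed essential, and measured foliations are regarded as geodesic currents \cite{Bon88}. The intersection pairing of currents is $i(\cdot,\cdot)$, and $\ell_\alpha(X)$ is the hyperbolic length of a current $\alpha$ on $X\in\T$. The vertical and horizontal foliations of a quadratic differential $q$ are $\Re(q)$ and $\Im(q)$.

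Given $X,Y\in\T$ and $\mc\in\mcg$, put $r:=d_{\mathcal T}(X,\mc.Y)$. Let $q_s=q_s(X,\mc.Y)$ and $q_e=q_e(X,\mc.Y)$ be the unit area quadratic differentials at the start and at the end of the Teichmüller geodesic from $X$ to $\mc.Y$. If $r=0$, let $q_s=q_e$ be any unit area differential on $X$. For geodesic currents $\alpha,\beta$ define
\[
E_{X,Y}(\mc;\alpha,\beta):=i(\alpha,\mc.\beta)-i(\alpha,\Re(q_s))\cdot i(\mc.\beta,\Im(q_e))\cdot e^r .
\]

Fix a base point $o\in\T$ and write $|\mc|:=d_{\mathcal T}(o,\mc.o)$. By \cite{ABEM12}, the number of $\mc$ with $|\mc|\le R$ is asymptotic to a positive multiple of $e^{(6g-6)R}$. We call $M\subseteq\mcg$ \emph{$\kappa$-sparse} if
\[
\#\{\mc\in M : |\mc|\le R\}=O\big(e^{(6g-6-\kappa)R}\big),
\]
and \emph{sparse} if it is $\kappa$-sparse for some $\kappa>0$. As $r-|\mc|$ is bounded when $X$ and $Y$ stay in a compact set, this agrees with the notion used in \cite{Ara21a}.

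The main theorem of \cite{Ara21a} provides $\kappa=\kappa(g)>0$ such that, for every \emph{closed curve} $\beta$, there is a $\kappa$-sparse set $M(X,Y,\beta)$ outside which
\begin{equation}\label{eq:old}
E_{X,Y}(\mc;\alpha,\beta)=O_{X,Y,\alpha,\beta}\big(e^{(1-\kappa)r}\big).
\end{equation}
For simple closed curves the set can be chosen independently of $\beta$ \cite[Theorem 9.5]{Ara21a}.

Consider the Kontsevich--Zorich cocycle on the odd homology of the orientation double cover, over the principal stratum of quadratic differentials with its Masur--Veech measure; see \S2. Its non-negative Lyapunov exponents are
\[
1=\lambda_1>\lambda_2\ge\dots\ge\lambda_{3g-3}>0 .
\]
The first strict inequality is due to Forni \cite{For02} and the last to Treviño \cite{Tre13}. Our main result is the following.

\begin{theorem}\label{theo:main}
For every $\epsilon>0$ there is a sparse set $M=M(g,\epsilon)\subseteq\mcg$ with the following property. Let $\K\subseteq\T$ be compact and $X,Y\in\K$. Then, for all geodesic currents $\alpha,\beta$ and all $\mc\in\mcg\setminus M$,
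\[
i(\alpha,\mc.\beta)=i(\alpha,\Re(q_s))\cdot i(\mc.\beta,\Im(q_e))\cdot e^r+O_{\K,\epsilon}\big(\ell_\alpha(X)\cdot\ell_\beta(Y)\cdot e^{(\lambda_2+\epsilon)r}\big).
\]
\end{theorem}

The exponent cannot be lowered, and $\epsilon$ cannot be removed. To state this, fix a finite family $\Gamma$ of simple closed curves such that $\xi\mapsto(i(\gamma,\xi))_{\gamma\in\Gamma}$ is injective on $\mf$ \cite[Appendix C]{FLP12}. After adding finitely many curves, we assume that any two members of $\Gamma$ are joined by a chain in $\Gamma$ whose consecutive members are disjoint.

\begin{theorem}\label{theo:sharp}
Let $X,Y\in\T$.
\begin{enumerate}
\item For every $\epsilon>0$, all $\mc$ outside a sparse set satisfy
\[
\max_{\alpha,\beta\in\Gamma}|E_{X,Y}(\mc;\alpha,\beta)|\ge e^{(\lambda_2-\epsilon)r}.
\]
\item There are $\alpha,\beta\in\Gamma$ such that the set of $\mc$ with $|E_{X,Y}(\mc;\alpha,\beta)|\ge r\,e^{\lambda_2r}$ is not sparse.
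\end{enumerate}
\end{theorem}

Thus the error term in \eqref{eq:old} can be taken to be $O(e^{\theta r})$ if and only if $\theta>\lambda_2$. This remains so if the sparse set and its exponent are allowed to depend on $X,Y,\alpha,\beta$.

\begin{remark}
We know no closed formula for $\lambda_2$. In genus two, the formulas of Eskin, Kontsevich, and Zorich \cite{EKZ14} give $\lambda_2+\lambda_3=2/3$. Hence $1/3\le\lambda_2<2/3$, and Theorem \ref{theo:main} gives the error term $O(e^{2r/3})$. The lower bounds above concern the finite family $\Gamma$; we do not claim a lower bound for each individual pair of currents.
\end{remark}

\subsection*{The size of the exceptional set.}
One may instead accept any power saving and ask to discard as few mapping classes as possible. The critical growth exponent is $6g-7$.

\begin{theorem}\label{theo:exc}\leavevmode
\begin{enumerate}
\item For every $\epsilon\in(0,1)$ there are $\kappa>0$ and a $(1-\epsilon)$-sparse set $M\subseteq\mcg$ such that the estimate of Theorem \ref{theo:main} holds outside $M$ with $1-\kappa$ in place of $\lambda_2+\epsilon$.
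\item For all $X,Y\in\T$ there is $c>0$ such that, for all large $R$, at least $c\,e^{(6g-7)R}$ mapping classes with $|\mc|\le R$ satisfy
\[
\max_{\alpha,\beta\in\Gamma}|E_{X,Y}(\mc;\alpha,\beta)|\ge c\,e^r.
\]
\end{enumerate}
\end{theorem}

\subsection*{An expansion for every mapping class.}
Nothing has to be discarded if lower order terms are kept. Let $\sigma_1(\mc)\ge\sigma_2(\mc)\ge\cdots$ be the singular values of the integer matrix $(i(\gamma,\mc.\gamma'))_{\gamma,\gamma'\in\Gamma}$, and put $\sigma_j^+:=1+\sigma_j$.

\begin{theorem}\label{theo:exp}
Let $\K\subseteq\T$ be compact and $X,Y\in\K$. For every $\mc\in\mcg$ there are continuous linear functionals $u_j,v_j$ on geodesic currents, with $u_j(\alpha)=O_\K(\ell_\alpha(X))$ and $v_j(\beta)=O_\K(\ell_\beta(Y))$, such that for all currents $\alpha,\beta$,
\[
E_{X,Y}(\mc;\alpha,\beta)=\sum_{j=2}^{3g-3}\sigma_j(\mc)\cdot u_j(\alpha)\cdot v_j(\beta)+O_\K\big(\ell_\alpha(X)\cdot\ell_\beta(Y)\big).
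\]
Moreover, for every $\epsilon>0$, all $\mc$ outside a sparse set satisfy
\[
e^{(\lambda_j-\epsilon)|\mc|}\le\sigma_j^+(\mc)\le e^{(\lambda_j+\epsilon)|\mc|},\qquad 1\le j\le 3g-3 .
\]
\end{theorem}

\subsection*{Length functions and the Thurston metric.}
The applications in \cite[Theorems 1.3 and 1.4]{Ara21a} improve accordingly. Let $d_{\mathrm{Thu}}$ be the Thurston metric, and let $D_X(\xi)$ be the supremum of $i(\gamma,\xi)/\ell_\gamma(X)$ over simple closed curves $\gamma$.

\begin{corollary}\label{cor:thu}
Let $0<\epsilon<1-\lambda_2$ and let $M$ be as in Theorem \ref{theo:main}. For $X,Y\in\K$, $\mc\notin M$, and every geodesic current $\alpha$,
\begin{align*}
\ell_\alpha(\mc.Y)&=i(\alpha,\Re(q_s))\cdot\ell_{\Im(q_s)}(\mc.Y)+O_{\K,\epsilon}\big(\ell_\alpha(X)\,e^{(\lambda_2+\epsilon)r}\big),\\
d_{\mathrm{Thu}}(X,\mc.Y)&=r+\log D_X(\Re(q_s))+\log\ell_{\Im(q_e)}(\mc.Y)+O_{\K,\epsilon}\big(e^{-(1-\lambda_2-\epsilon)r}\big).
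\end{align*}
\end{corollary}

\subsection*{Sketch of the proofs and related work.}
As in \cite{Ara21a}, we start by counting crossings of flat geodesics. That paper goes on to use bump functions and the equidistribution of horizontal segments, following \cite{AF08}. We instead lift both curves to the orientation double cover, orienting the saddle connections of the first to the right and those of the second upward. A crossing is then negative only if the first segment is steeper than the second. In that case there is a time along the Teichmüller geodesic at which both segments are short compared with the systole, so negative crossings are few. See Theorem \ref{theo:lin}. Almost horizontal and almost vertical curves are used to estimate intersection numbers in \cite{MM99}, and essentially positive intersections of triangulations appear in \cite{EMR19}. The principle that deviations are governed by the second Lyapunov exponent goes back to Zorich \cite{Zor97} and Forni \cite{For02}.

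Next we show that every mapping class $\mc$ is represented by a set of orbit segments of measure at least a constant times $e^{-(6g-6)|\mc|}$, with endpoints in a fixed compact part of the principal stratum. This is a version of Sullivan's shadow lemma; compare \cite{Gek13,Yan22}. Along all these segments the singular values of the cocycle are comparable to the $\sigma_j^+(\mc)$. Large deviation bounds for the cocycle therefore become counting bounds.

Closely related deviation estimates appear in \cite{CE15,AAE21}. We need a two-sided bound at finite time, and we derive it from the spectral gap of the $\SL$ action, using a reduction due to Furstenberg and Kifer \cite{FK83}. Lyapunov exponents have been related to the homological action of typical mapping classes by Hamenstädt \cite{Ham14} and by Arana--Herrera and Honaryar \cite{AH}. Finally, Theorem \ref{theo:exc}(1) uses the recurrence estimates of \cite{EMR19}, while Theorems \ref{theo:sharp}(2) and \ref{theo:exc}(2) come from constructions with Dehn twists.

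\subsection*{Organization of the paper.}
Geometric and algebraic intersection numbers are compared in \S2. The shadow estimate is proved in \S3 and the expansion in \S4. In \S5 we estimate $\sigma_j(\mc)$ for most $\mc$, and in \S6 we construct many $\mc$ with $\sigma_2(\mc)$ large. The results above are deduced in \S7.

\subsection*{Notation.}
We put $h:=6g-6$, $d:=3g-3$, and $\ell(\alpha):=\ell_\alpha(o)$. The relation $A\preceq_*B$ means $A\le CB$ for a constant $C>0$ depending only on $*$, $g$, $o$, and $\Gamma$. The symbols $\succeq_*$, $\asymp_*$, and $O_*$ follow the same convention.

\section{Geometric and algebraic intersection numbers}

\subsection*{Outline of this section.}
The goal of this section is Theorem \ref{theo:lin}, which replaces a geometric intersection number by a symplectic pairing. We then estimate the Hodge norms of the homology classes involved.

\subsection*{Flat geodesics.}
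Let $\Q$ be the space of marked, unit area holomorphic quadratic differentials on $S_g$ with simple zeroes, and let $\overline\Q:=\Q/\mcg$. The group $\SL$ acts on both. The Teichmüller flow is the action of $a_t:=\mathrm{diag}(e^t,e^{-t})$, and it satisfies $\Re(a_tq)=e^t\Re(q)$ and $\Im(a_tq)=e^{-t}\Im(q)$.

Write $\ell_\alpha(q)$ for flat length and $\sys(q)$ for the least flat length of an essential closed curve. Lengths and systoles change by a factor of at most $e^{|t|}$ under $a_t$. For all unit area differentials $q$ over a compact set $\K\subseteq\T$ we have $\ell_\alpha(q)\asymp_\K\ell(\alpha)$. This follows from the continuity of flat length on currents \cite{DLR10} and the compactness of the space of projective currents.

Every closed curve $\alpha$ has a flat geodesic representative made of saddle connections meeting at angles at least $\pi$ on both sides. We fix one, and use the same one along the flow. Sums over $e\in\alpha$ run over its saddle connections with multiplicity, and $N_\alpha$ is the number of terms. For saddle connections $e,f$, let $n(e,f)$ be the number of their transverse crossings away from the zeroes.

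\begin{lemma}\label{lem:flat}
For $q\in\Q$, closed curves $\alpha,\beta$, and saddle connections $e,f$:
\begin{enumerate}
\item $N_\alpha\le(4g-4)\,\ell_\alpha(q)/\sys(q)$;
\item $n(e,f)\le(1+2\ell_e(q)/\sys(q))\,(1+2\ell_f(q)/\sys(q))$;
\item $0\le i(\alpha,\beta)-\sum_{e\in\alpha,f\in\beta}n(e,f)\le N_\alpha N_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Geodesics in the universal cover are determined by their endpoints. So the part of $\alpha$ between consecutive visits to a given zero is an essential loop, which gives (1). For the same reason, two transverse segments of length less than $\sys(q)/2$ cross at most once. Cutting $e$ and $f$ into such segments gives (2). Part (3) is \cite[Proposition 2.4]{Ara21a}: lifts that cross transversely at a regular point are linked, and any other linked lifts share a zero.
\end{proof}

\subsection*{Odd homology.}
Let $\widehat S$ be the double cover, branched at the zeroes of $q\in\Q$, on which $q$ becomes the square of an Abelian differential $\omega$. Let $\iota$ be its involution and $H_q\subseteq H_1(\widehat S;\R)$ the $(-1)$-eigenspace of $\iota$. This space has dimension $h=2d$. Let $\langle\cdot,\cdot\rangle$ be one half of the algebraic intersection form on $H_q$, and put
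\[
x(c):=\frac12\int_c\mathrm{Re}\,\omega,\qquad y(c):=\frac12\int_c\mathrm{Im}\,\omega,\qquad H_q^0:=\ker x\cap\ker y .
\]
Let $c\mapsto c^0$ be the symplectic projection onto $H^0_q$. Since $\omega$ has area $2$,
\begin{equation}\label{eq:taut}
\langle b,c\rangle=x(b)y(c)-y(b)x(c)+\langle b^0,c^0\rangle .
\end{equation}
We identify the spaces $H_q$ along $\SL$ orbits by parallel transport. This preserves $H_q^0$ and the pairing.

Let $e$ be a saddle connection and $e'$ an oriented lift of it. Each zero has a single preimage, so $e'-\iota e'$ is a cycle. Its two arcs have the same holonomy vector. Let $e^x\in H_q$ be its class, with the sign chosen so that $x(e^x)\ge0$. Let $e^y=\pm e^x$ satisfy $y(e^y)\ge0$. For vertical or horizontal $e$, fix any such choice. For a closed curve $\alpha$ define
\[
\alpha^x:=\sum_{e\in\alpha}e^x,\qquad \alpha^y:=\sum_{e\in\alpha}e^y .
\]
These integral classes do not change along the Teichmüller flow. Flat geodesics realize intersection numbers with the vertical and horizontal foliations, so
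\begin{equation}\label{eq:periods}
x(\alpha^x)=i(\alpha,\Re(q)),\qquad y(\alpha^y)=i(\alpha,\Im(q)).
\end{equation}

Each transverse crossing of $e$ and $f$ lifts to two crossings of the cycles $e^x$ and $f^y$. All of these have the sign $\varepsilon(e,f)$ of $x(e^x)y(f^y)-y(e^x)x(f^y)$. If $e\neq f$, the only other contributions come from the zeroes. Each cycle passes through zeroes twice in all, so these contributions total at most $4$ in absolute value. If $e=f$ the pairing vanishes. In all cases,
\begin{equation}\label{eq:pair}
\big|\langle e^x,f^y\rangle-\varepsilon(e,f)\,n(e,f)\big|\le2 .
\end{equation}

\subsection*{Comparison with the symplectic pairing.}
The next theorem requires no recurrence of the orbit segment.

\begin{theorem}\label{theo:lin}
For every $q\in\Q$, every $t\ge0$, and all closed curves $\alpha,\beta$,
\[
\big|i(\alpha,\beta)-\langle\alpha^x,\beta^y\rangle\big|\preceq\frac{\ell_\alpha(q)}{\sys(q)}\cdot\frac{\ell_\beta(a_tq)}{\sys(a_tq)} .
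\]
\end{theorem}

\begin{proof}
By Lemma \ref{lem:flat}(1), the product $N_\alpha N_\beta$ satisfies the required bound. By Lemma \ref{lem:flat}(3) and \eqref{eq:pair}, it remains to bound the sum of $n(e,f)$ over the pairs $e\in\alpha$, $f\in\beta$ with $\varepsilon(e,f)<0$.

Consider such a pair. Let $(x_1,y_1)$ and $(x_2,y_2)$ be the absolute values of the coordinates of the holonomy vectors of $e$ and $f$ on $q$. Since $x(e^x)y(f^y)\ge0$, negativity forces $x_1y_2<y_1x_2$. Hence there is $u_0\in\R$ with
\[
y_2/x_2<e^{2u_0}<y_1/x_1\le\infty .
\]
On $a_uq$, the segment $e$ is more vertical than horizontal for $u\le u_0$, and $f$ is more horizontal than vertical for $u\ge u_0$. Let $u$ be the point of $[0,t]$ closest to $u_0$. Then
\[
\ell_e(a_uq)\le\sqrt2\,e^{-u}\ell_e(q),\qquad \ell_f(a_uq)\le\sqrt2\,e^{-(t-u)}\ell_f(a_tq).
\]
Indeed, the first inequality holds if $u\le u_0$, and otherwise $u=0$ and it is trivial. The second holds if $u\ge u_0$, and otherwise $u=t$ and it is trivial.

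On the other hand, $\sys(a_uq)$ is at least $e^{-u}\sys(q)$ and at least $e^{-(t-u)}\sys(a_tq)$. The exponential factors cancel, and Lemma \ref{lem:flat}(2) applied on $a_uq$ gives
\[
n(e,f)\le\Big(1+\frac{3\,\ell_e(q)}{\sys(q)}\Big)\Big(1+\frac{3\,\ell_f(a_tq)}{\sys(a_tq)}\Big).
\]
Sum the right side over all $e\in\alpha$ and $f\in\beta$, and use Lemma \ref{lem:flat}(1) once more.
\end{proof}

\subsection*{The Hodge norm.}
Through Poincaré duality, $H_q$ carries the Hodge norm $\|\cdot\|_q$. We scale it so that $\langle\cdot,\cdot\rangle$ is represented by an orthogonal matrix in orthonormal bases. The norm is continuous in $q$ and is invariant under $\SO$ and $\mcg$. Let $s_1(q,t)\ge\dots\ge s_{2d}(q,t)$ be the singular values of the identity map from $(H_q,\|\cdot\|_q)$ to $(H_q,\|\cdot\|_{a_tq})$. By symplecticity $s_js_{2d+1-j}=1$, so $s_d\ge1\ge s_{d+1}$. By definition, $\lambda_j$ is the almost sure limit of $t^{-1}\log s_j(q,t)$ for the Masur--Veech probability measure $\hmu$ on $\overline\Q$.

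We use the following consequences of Forni's variational formulas \cite[\S2]{For02}, \cite[Lemma 4.2]{AF08}. For non-zero $c\in H_q$, the function $t\mapsto\log\|c\|_{a_tq}$ is $1$-Lipschitz. The subspace $H_q^0$ is orthogonal to its symplectic complement, on which the singular values are $e^{\pm t}$. So for $t\ge0$ we have $s_1=e^t$, and $s_2$ is the norm of the restriction to $H_q^0$ and also of its inverse. Finally, for every compact $K\subseteq\overline\Q$ there is $c_K>0$ such that
\begin{equation}\label{eq:forni}
\log s_2(q,t)\le t-c_K\cdot\big|\{u\in[0,t] : a_uq\text{ projects into }K\}\big| .
\end{equation}

Call $q\in\Q$ \emph{generic} if it has no vertical or horizontal saddle connection. Almost every $q$ is generic.

\begin{lemma}\label{lem:span}
Let $\Omega\subseteq\Q$ be compact and $q\in\Omega$.
\begin{enumerate}
\item For every closed curve $\alpha$ we have $\|\alpha^x\|_q+\|\alpha^y\|_q\preceq_\Omega\ell_\alpha(q)$.
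\item If $q$ is generic, every unit vector of $H_q$ is a linear combination of the classes $\gamma^x$, $\gamma\in\Gamma$, with coefficients $O_\Omega(1)$. The same holds for the classes $\gamma^y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Cover $\Omega$ by finitely many compact sets, on each of which some triangulation by saddle connections persists. The classes $f^y$ of the edges $f$ span $H_q$, so $\|c\|_q\preceq_\Omega\max_f|\langle c,f^y\rangle|$. Every saddle connection $e$ has $\ell_e(q)\succeq_\Omega1$. Hence \eqref{eq:pair} and Lemma \ref{lem:flat}(2) give $\|e^x\|_q\preceq_\Omega\ell_e(q)$. Sum over $e\in\alpha$.

(2) Suppose that an odd real cohomology class $v$ vanishes on every $\gamma^x$. For small $\epsilon$, let $q_\epsilon$ be the differential near $q$ with periods $[\omega]+\epsilon v$. The imaginary parts of the periods are unchanged, so $\Im(q_\epsilon)=\Im(q)$.

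The saddle connections of each $\gamma\in\Gamma$ persist on $q_\epsilon$. On $q$ they are not vertical, and consecutive ones lie in different sectors between vertical prongs, because the sectors have angle $\pi$. These conditions are open. So on $q_\epsilon$ the concatenation is still quasi-transverse to the vertical foliation, and it realizes $i(\gamma,\Re(q_\epsilon))$ \cite[Exposé 5]{FLP12}. Therefore
\[
i(\gamma,\Re(q_\epsilon))=i(\gamma,\Re(q))+\epsilon\,v(\gamma^x)/2=i(\gamma,\Re(q)).
\]
The choice of $\Gamma$ gives $\Re(q_\epsilon)=\Re(q)$. A marked differential is determined by its two foliations \cite{GM91}, so $q_\epsilon=q$ and $v=0$. Thus the $\gamma^x$ span $H_q$.

Choose a basis among them. The determinant of its matrix of pairings is a non-zero element of $2^{-h}\mathbf Z$, and it equals the square of the Hodge volume of the basis. The basis vectors have norm $O_\Omega(1)$ by (1), so Cramer's rule bounds the coefficients. The argument for $\gamma^y$ is symmetric.
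\end{proof}

\begin{proposition}\label{prop:rankone}
Let $K\subseteq\overline\Q$ be compact and $t\ge0$. If $q$ and $a_tq$ project into $K$, then for all closed curves $\alpha,\beta$,
\[
\big|i(\alpha,\beta)-i(\alpha,\Re(q))\cdot i(\beta,\Im(q))\big|\preceq_K s_2(q,t)\cdot\ell_\alpha(q)\cdot\ell_\beta(a_tq).
\]
\end{proposition}

\begin{proof}
Apply Theorem \ref{theo:lin} and expand $\langle\alpha^x,\beta^y\rangle$ by \eqref{eq:taut}. By \eqref{eq:periods}, the first term is the main term. The second is at most $\ell_\alpha(q)\,e^{-t}\ell_\beta(a_tq)$ in absolute value. The third is at most $s_2(q,t)\|\alpha^x\|_q\|\beta^y\|_{a_tq}$. Conclude by Lemma \ref{lem:span}(1), applied after a change of marking at each endpoint, and by $s_2\ge1$.
\end{proof}

\section{Shadows of mapping classes}

\subsection*{Outline of this section.}
We attach to every mapping class a set of orbit segments with endpoints in a fixed compact part of the principal stratum. Proposition \ref{prop:shadow} bounds the measure of this set from below.

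\subsection*{Growth of lengths.}
By projective compactness, $i(\alpha,\beta)\preceq\ell(\alpha)\ell(\beta)$ for all currents. Let $q_s,q_e$ correspond to the segment from $o$ to $\mc.o$, and put $\zeta_\mc:=\mc^{-1}.\Im(q_e)$. Then $\ell(\zeta_\mc)\asymp1$ and $\Im(q_s)=e^{|\mc|}\mc.\zeta_\mc$. Intersecting with $\Im(q_s)$, and comparing flat lengths on $q_s$ and $q_e$, we obtain
\begin{equation}\label{eq:growth}
e^{|\mc|}\,i(\alpha,\zeta_\mc)\preceq\ell(\mc.\alpha)\preceq e^{|\mc|}\,\ell(\alpha).
\end{equation}
In particular, $\ell(\mc.\alpha)\asymp_\alpha e^{|\mc|}$ if $\alpha$ intersects every measured foliation.

\subsection*{The Thurston and Masur--Veech measures.}
The map $q\mapsto(\Re(q),\Im(q))$ identifies the space of non-zero marked differentials with the open set of jointly filling pairs in $\mf\times\mf$ \cite{GM91}. Let $\mathcal P$ be the image of the differentials with simple zeroes, of any area. It is open and invariant under exchanging the two factors.

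The Thurston measure $\nu$ on $\mf$ is $\mcg$-invariant and homogeneous of degree $h$. Up to a constant, the Masur--Veech measure $\mu(A)$ of $A\subseteq\Q$ is the $\nu\times\nu$ measure of $\{(s\Re(q),s\Im(q)) : q\in A,\ 0<s\le1\}$ \cite[Lemma 4.3]{Mir08}. Almost every $\eta\in\mf$ is uniquely ergodic, has only three-pronged singularities, and has no saddle connections \cite{Mas82,Vee82,Mir08}. Consequently, for \emph{every} $\zeta\in\mf$,
\begin{equation}\label{eq:ae}
(\zeta,\eta)\in\mathcal P,\ \text{ and in particular } i(\zeta,\eta)>0,\ \text{ for $\nu$-almost every }\eta .
\end{equation}

\begin{proposition}\label{prop:shadow}
There is a compact set $\Omega\subseteq\Q$ such that, for every $\mc\in\mcg$, the set
\[
\Sh(\mc):=\{q\in\Omega : a_{|\mc|}q\in\mc.\Omega\}
\]
satisfies $\mu(\Sh(\mc))\succeq e^{-h|\mc|}$. For each $n\in\mathbf N$, every point lies in $O(1)$ of the sets $\Sh(\mc)$ with $n\le|\mc|<n+1$.
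\end{proposition}

\begin{proof}
Let $P$ be the restriction of $\nu$ to $\{\ell\le1\}$, normalized to be a probability measure. The foliations $\zeta_\mc$ lie in a fixed compact subset of $\mf$. By \eqref{eq:ae} and uniform continuity, there is $c>0$ such that $P\{\xi : i(\xi,\zeta_\mc)\ge c\}\ge7/8$ for all $\mc$. By \eqref{eq:growth}, there is then a compact set $L\subseteq\mf$ such that
\[
P\{\xi : e^{-|\mc|}\mc.\xi\in L\}\ge7/8\qquad\text{for all }\mc .
\]

For each $\zeta\in L$, use \eqref{eq:ae} to choose a compact set $L_\zeta$ with $P(L_\zeta)\ge7/8$ and $\{\zeta\}\times L_\zeta\subseteq\mathcal P$. As $\mathcal P$ is open, it contains $U_\zeta\times L_\zeta$ for some compact neighborhood $U_\zeta$ of $\zeta$. Finitely many $U_\zeta$ cover $L$. We obtain a compact set $\mathcal P_0\subseteq\mathcal P$, which we may take symmetric, such that
\[
P\{\eta : (\zeta,\eta)\in\mathcal P_0\}\ge7/8\qquad\text{for all }\zeta\in L .
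\]

Put $t:=|\mc|=|\mc^{-1}|$ and choose $\xi,\eta$ independently with law $P$. Each of the events
\[
(e^{-t}\mc.\xi,\eta)\in\mathcal P_0,\qquad(\xi,e^{-t}\mc^{-1}.\eta)\in\mathcal P_0
\]
has probability at least $3/4$, so both hold with probability at least $1/2$. The second pair is the image of the first under $\mc^{-1}a_t$. The map $(\xi,\eta)\mapsto(e^{-t}\mc.\xi,\eta)$ multiplies $\nu\times\nu$ by $e^{-ht}$. Hence
\[
(\nu\times\nu)(\mathcal P_0\cap a_{-t}\mc.\mathcal P_0)\succeq e^{-ht}.
\]
Let $\Omega$ be the set of unit area rescalings of the differentials in $\mathcal P_0$. Areas are bounded on $\mathcal P_0$, so the measure bound follows.

If $q\in\Sh(\mc)$ and $n\le|\mc|<n+1$, then $\mc.o$ is within bounded distance of the Riemann surface underlying $a_nq$. Any two such classes $\mc,\mc'$ therefore satisfy $|\mc^{-1}\mc'|\preceq1$. Proper discontinuity gives the last assertion.
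\end{proof}

We fix this set $\Omega$ from now on. Every $\Sh(\mc)$ contains generic differentials.

\section{An expansion with bounded remainder}

\subsection*{Outline of this section.}
We first expand $i(\alpha,\mc.\beta)$ using a differential in $\Sh(\mc)$. A Schur complement argument then produces the main term attached to any given $X$ and $Y$. See Theorem \ref{theo:det}.

\begin{proposition}\label{prop:svd}
Let $\mc\in\mcg$, let $q\in\Sh(\mc)$ be generic, and put $s_j:=s_j(q,|\mc|)$. Then $s_j\asymp\sigma_j^+(\mc)$ for $1\le j\le d$. Moreover, there are continuous linear functionals $U_j,V_j$ on currents, bounded in absolute value by $O(\ell(\cdot))$, such that for all currents $\alpha,\beta$,
\begin{equation}\label{eq:svd}
i(\alpha,\mc.\beta)=\sum_{j=1}^ds_j\,U_j(\alpha)V_j(\beta)+O(\ell(\alpha)\ell(\beta)).
\end{equation}
\end{proposition}

\begin{proof}
Put $q':=a_{|\mc|}q\in\mc.\Omega$. For closed curves $\alpha,\beta$, Theorem \ref{theo:lin} and Lemma \ref{lem:span}(1) give
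\begin{gather}
i(\alpha,\mc.\beta)=\langle\alpha^x,(\mc.\beta)^y\rangle+O(\ell(\alpha)\ell(\beta)),\label{eq:lin}\\
\|\alpha^x\|_q\preceq\ell(\alpha),\qquad\|(\mc.\beta)^y\|_{q'}\preceq\ell(\beta).\nonumber
\end{gather}
As a bilinear form on $(H_q,\|\cdot\|_q)\times(H_q,\|\cdot\|_{q'})$, the pairing has singular values $s_1,\dots,s_{2d}$. So there are orthonormal bases $(b_j)$ and $(c_j)$ of these two spaces with $\langle b_j,c_l\rangle=s_j\delta_{jl}$.

By Lemma \ref{lem:span}, the linear maps from $\R^\Gamma$ to these spaces given by $\gamma\mapsto\gamma^x$ and $\gamma\mapsto(\mc.\gamma)^y$ are uniformly bounded and have uniformly bounded right inverses. Hence the $j$-th singular value of the matrix $(\langle\gamma^x,(\mc.\gamma')^y\rangle)_{\gamma,\gamma'\in\Gamma}$ is comparable to $s_j$. By \eqref{eq:lin}, it differs from $\sigma_j(\mc)$ by $O(1)$. Since $s_j\ge1$ for $j\le d$, the first claim follows.

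Let $U_j'(\alpha)$ and $V_j'(\beta)$ be the coordinates of $\alpha^x$ and $(\mc.\beta)^y$ in the two bases. Since $s_j\le1$ for $j>d$, formula \eqref{eq:svd} holds for closed curves with $U_j',V_j'$ in place of $U_j,V_j$. For $j\le d$, write $c_j=\sum_{\gamma}c_{j\gamma}(\mc.\gamma)^y$ with $c_{j\gamma}=O(1)$, and define
\[
U_j(\alpha):=s_j^{-1}\sum_{\gamma\in\Gamma}c_{j\gamma}\,i(\alpha,\mc.\gamma).
\]
This is continuous and linear on currents. By \eqref{eq:lin}, $U_j(\alpha)=U_j'(\alpha)+O(\ell(\alpha)/s_j)$ for closed curves. Define $V_j$ symmetrically. Then \eqref{eq:svd} and the bounds on $U_j,V_j$ hold for closed curves. They extend to currents because weighted closed curves are dense \cite{Bon88}.
\end{proof}

\begin{theorem}\label{theo:det}
The expansion in Theorem \ref{theo:exp} holds. Consequently, for $X,Y\in\K$, every $\mc\in\mcg$, and all currents $\alpha,\beta$,
\begin{equation}\label{eq:upper}
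|E_{X,Y}(\mc;\alpha,\beta)|\preceq_\K\sigma_2^+(\mc)\cdot\ell(\alpha)\cdot\ell(\beta).
\end{equation}
Conversely,
\begin{equation}\label{eq:lower}
\sigma_2(\mc)\preceq\max_{\alpha,\beta\in\Gamma}|E_{X,Y}(\mc;\alpha,\beta)| .
\end{equation}
\end{theorem}

\begin{proof}
The main term has rank at most one as a function of $(\alpha,\beta)$, which gives \eqref{eq:lower}. For the expansion, we allow constants to depend on $\K$. We may assume that $r$ is large, since otherwise we can take $u_j=v_j=0$.

Given a bilinear form $B$ and a pivot $(\alpha_0,\beta_0)$ with $B(\alpha_0,\beta_0)\ne0$, put
\[
B^\flat(\alpha,\beta):=B(\alpha,\beta)-\frac{B(\alpha,\beta_0)\,B(\alpha_0,\beta)}{B(\alpha_0,\beta_0)} .
\]
This operation has two elementary properties. First, it lowers a finite rank by one. Second, suppose that $\alpha_0,\beta_0$ have norm $O(1)$, and that $B$ and $B'$ have norm $O(e^r)$ and are at least $e^r/4$ at the pivot. Then $\|B^\flat-B'^\flat\|\preceq\|B-B'\|$. On currents, norms are measured with $\ell$.

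Take $B(\alpha,\beta):=i(\alpha,\mc.\beta)$, $\alpha_0:=\Im(q_s)$, and $\beta_0:=\mc^{-1}.\Re(q_e)$. Then $\ell(\alpha_0)\asymp\ell(\beta_0)\asymp1$, and
\[
B(\alpha_0,\beta_0)=e^r,\qquad B(\alpha,\beta_0)=e^r\,i(\alpha,\Re(q_s)),\qquad B(\alpha_0,\beta)=e^r\,i(\mc.\beta,\Im(q_e)).
\]
Thus $B^\flat=E_{X,Y}(\mc;\cdot,\cdot)$.

Apply Proposition \ref{prop:svd}, and write $U=(U_j)_{j\le d}$ and $V=(V_j)_{j\le d}$. Let $D$ be the form $\mathrm{diag}(s_1,\dots,s_d)$ on $\R^d$, with pivot $(U(\alpha_0),V(\beta_0))$. It has norm $e^{|\mc|}\asymp e^r$, and its value at the pivot is $e^r+O(1)$. By the second property,
\[
E_{X,Y}(\mc;\alpha,\beta)=D^\flat(U(\alpha),V(\beta))+O(\ell(\alpha)\ell(\beta)).
\]

The form $D^\flat$ has rank $d-1$. We claim that its $(j-1)$-st singular value is $O(s_j)$ for $2\le j\le d$. Fix a small constant $c>0$. If $s_j\ge ce^r$, the claim follows from $\|D^\flat\|\preceq e^r$. Otherwise, let $D'$ be obtained from $D$ by replacing $s_j,\dots,s_d$ with zeroes. Its value at the pivot is at least $e^r/4$. So $D'^\flat$ has rank $j-2$ and is within $O(s_j)$ of $D^\flat$, which proves the claim.

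Take a singular value decomposition of $D^\flat$ and absorb bounded factors into the functionals. This gives the expansion with $\sigma_j^+(\mc)$ in place of $\sigma_j(\mc)$. The difference belongs to the remainder.
\end{proof}

\section{Singular values of typical mapping classes}

\subsection*{Outline of this section.}
We prove a large deviation bound for the cocycle and transfer it to mapping classes using shadows. See Theorems \ref{theo:ld} and \ref{theo:count}. We then prove a weaker bound outside a much smaller set. See Theorem \ref{theo:small}.

\subsection*{The spectral gap.}
Let $dk$ be the Haar probability measure on $\SO$. For $\SO$-invariant functions on $\overline\Q$ define
\[
\Pi_\tau f(q):=\int_{\SO}f(a_\tau kq)\,dk .
\]
The action of $\SL$ on $(\overline\Q,\hmu)$ is ergodic and has a spectral gap \cite{AR12,AG13}. Hence the norm $\rho_\tau$ of $\Pi_\tau$ on $\SO$-invariant $L^2$ functions of mean zero tends to $0$ as $\tau\to\infty$.

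Fix $1\le j\le d$. Put $V_q:=\bigwedge^jH_q$, with the induced norms, and
\[
\chi:=\lambda_1+\dots+\lambda_j,\qquad\phi_t(q):=\sum_{l\le j}\log s_l(q,t).
\]
Thus $\phi_t$ is the logarithm of the norm of the cocycle on $V$, and $\chi$ is its top exponent. Logarithms of norms on $V$ and on its invariant quotients change by at most $j|t|$ under $a_t$. All constructions below are $\mcg$-equivariant, so the resulting functions descend to $\overline\Q$.

The following lemma is a form of the Furstenberg--Kifer reduction \cite{FK83}. It spares us any irreducibility hypothesis.

\begin{lemma}\label{lem:fk}
There is a measurable, $\SL$-invariant, proper subbundle $U\subseteq V$ such that the quotient norm $\|\cdot\|'$ on $V/U$ satisfies, for almost every $q$,
\[
\liminf_{\tau\to\infty}\ \inf_{v\in V_q\setminus U_q}\ \frac1\tau\int\log\frac{\|v\|'_{a_\tau kq}}{\|v\|'_q}\,dk\ \ge\ \chi .
\]
\end{lemma}

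\begin{proof}
Let $W_q$ be the subspace of vectors $v\in V_q$ with $\limsup_{t\to\infty}t^{-1}\log\|v\|_{a_tq}<\chi$. It is proper for almost every $q$. Let $m_q(v)$ be the measure of $\{k\in\SO : v\in W_{kq}\}$.

If $b$ is lower triangular, then $a_tba_{-t}$ is bounded for $t\ge0$, so $W_{bq}=W_q$. Consequently $w\mapsto m_{wq}(v)$, viewed on the hyperbolic plane $\SO\backslash\SL$, is the Poisson integral of the indicator function of a subset of the circle. In particular it is harmonic, and it either vanishes identically or has supremum $1$.

Put $U_q:=\{v : m_q(v)=1\}$. This is a linear subspace, and $U_{wq}=U_q$ for all $w\in\SL$. Choosing a basis shows that $U_q\subseteq W_{kq}$ for almost every $k$. By Fubini's theorem, $U_q\subseteq W_q$ for almost every $q$. So $U$ is proper.

The function $m_q$ descends to the projective space of $V_q/U_q$, where it is upper semicontinuous by Fatou's lemma. Hence $f(q):=\max_{v\notin U_q}m_q(v)$ is attained and is less than $1$. The mean value property gives $f\le\Pi_\tau f$. Both sides have the same integral, so they agree almost everywhere. Taking $\tau$ with $\rho_\tau<1$, we see that $f$ is almost everywhere equal to a constant $c<1$.

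For almost every $q$ and every $v\notin U_q$, we now have $m_{wq}(v)\le c$ for almost every $w$, hence for all $w$ by continuity. By the dichotomy above, $m_q(v)=0$.

Fix such a $q$ for which, in addition, $kq$ is Oseledets regular for almost every $k$. Let $\tau_n\to\infty$, and let $v_n\to v$ be a convergent sequence of unit vectors in $V_q/U_q$. For almost every $k$ we have $U_q\subseteq W_{kq}$ and $v\notin W_{kq}/U_q$. All exponents on $V/W$ equal $\chi$. So the norm of $v_n$ modulo $W_{kq}$ at $a_{\tau_n}kq$ is at least $e^{(\chi-o(1))\tau_n}$, and the same is true of the larger norm $\|v_n\|'_{a_{\tau_n}kq}$. The integrands $\tau_n^{-1}\log\|v_n\|'_{a_{\tau_n}kq}$ are bounded, so Fatou's lemma applies. Compactness of the unit sphere finishes the proof.
\end{proof}

\subsection*{Large deviations.}

\begin{theorem}\label{theo:ld}
For every $\epsilon>0$ there is $\kappa>0$ such that, for $1\le j\le d$ and $t>0$,
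\[
\hmu\{q : |\log s_j(q,t)-\lambda_jt|>\epsilon t\}\preceq_\epsilon e^{-\kappa t}.
\]
\end{theorem}

\begin{proof}
By taking differences, it is enough to prove the analogous bound for $\phi_t-\chi t$, with $O(\epsilon)$ in place of $\epsilon$.

Let $N\subseteq\overline\Q$ be the set of $q$ for which either $\tau^{-1}\int\phi_\tau(kq)\,dk>\chi+\epsilon$, or the infimum in Lemma \ref{lem:fk} is less than $\chi-\epsilon$. This set is $\SO$-invariant. By Oseledets' theorem, bounded convergence, and the lemma, $\hmu(N)\to0$ as $\tau\to\infty$. Fix $\tau\ge1/\epsilon$ so large that $p:=\hmu(N)+\rho_\tau$ satisfies $p^\epsilon\le1/4$.

Choose $q_0$ with law $\hmu$ and $k_1,k_2,\dots$ with law $dk$, all independently. Put $w_n:=a_\tau k_n\cdots a_\tau k_1$ and $q_n:=w_nq_0$. For $m\ge1$, the operator $\mathbf1_N\Pi_\tau^m\mathbf1_N$ has norm at most $p$ on $\SO$-invariant $L^2$ functions. So, for every finite set $J$ of times, the probability that $q_l\in N$ for all $l\in J$ is at most $p^{|J|}$. Hence, outside an event of probability at most $2^np^{\epsilon n}\le2^{-n}$, fewer than $\epsilon n$ of the points $q_0,\dots,q_{n-1}$ lie in $N$.

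Let $\Phi_n$ be the logarithm of the norm of the identity map from $(V,\|\cdot\|_{q_0})$ to $(V,\|\cdot\|_{q_n})$. Condition on $q_0$ and pick $v\notin U_{q_0}$. Then
\[
\sum_{l=1}^n\log\frac{\|v\|'_{q_l}}{\|v\|'_{q_{l-1}}}\ \le\ \Phi_n\ \le\ \sum_{l=1}^n\phi_\tau(k_lq_{l-1}).
\]
Every summand is at most $j\tau$ in absolute value. When $q_{l-1}\notin N$, the conditional expectation of the $l$-th summand given the past is at least $(\chi-\epsilon)\tau$ on the left and at most $(\chi+\epsilon)\tau$ on the right. Apply Azuma's inequality to both sums, and combine it with the bound on visits to $N$. We find $c=c(\epsilon)>0$ such that
\begin{equation}\label{eq:walk}
\mathrm{Prob}\big(|\Phi_n-\chi n\tau|>(2j+2)\epsilon n\tau\big)\preceq e^{-cn}.
\end{equation}

It remains to return to the flow. Write $w_n=k'a_Tk''$ with $k',k''\in\SO$ and $T=\log\|w_n\|\le n\tau$. Then $\Phi_n=\phi_T(k''q_0)$. For a unit vector $z\in\R^2$ we have
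\[
\int\log|a_\tau kz|\,dk=\log\cosh\tau\ge\tau-\log2 .
\]
So $n\tau-T$ has expectation at most $n\log2$, and it is at most $2n$ with probability at least $1/2$. As $q_0$ is independent of $w_n$, some value of $w_n$ satisfies both $n\tau-T\le2n$ and the bound \eqref{eq:walk} conditioned on that value.

Given $t$, take $n:=\lfloor t/\tau\rfloor$. Then $|t-T|\le2\epsilon t+\tau$, so $|\phi_t-\phi_T|\le j(2\epsilon t+\tau)$. Since $k''$ preserves $\hmu$, for large $t$ we get $|\phi_t-\chi t|=O(\epsilon t)$ outside a set of measure $O_\epsilon(e^{-ct/\tau})$.
\end{proof}

\begin{theorem}\label{theo:count}
For every $\epsilon>0$, the set $M_\epsilon$ of $\mc\in\mcg$ such that $\big|\log\sigma_j^+(\mc)-\lambda_j|\mc|\big|>\epsilon|\mc|$ for some $1\le j\le d$ is sparse.
\end{theorem}

\begin{proof}
Let $\mc\in M_\epsilon$ satisfy $n\le|\mc|<n+1$. By Proposition \ref{prop:svd}, almost every $q\in\Sh(\mc)$ satisfies $\log s_j(q,n)=\log\sigma_j^+(\mc)+O(1)$ for all $j\le d$. If $n$ is large, such a $q$ has $|\log s_j(q,n)-\lambda_jn|>\epsilon n/2$ for some $j$.

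The projection $\Omega\to\overline\Q$ has fibers of bounded size. So, by Theorem \ref{theo:ld}, the union of these shadows has measure $O_\epsilon(e^{-\kappa n})$ for some $\kappa\in(0,1)$. By Proposition \ref{prop:shadow}, there are $O_\epsilon(e^{(h-\kappa)n})$ such mapping classes. Sum over $n\le R$.
\end{proof}

\subsection*{A smaller exceptional set.}
We use the following estimate of Eskin, Mirzakhani, and Rafi. A special case is \cite[Theorem 7.1]{Ara21a}.

\begin{theorem}[{\cite[Theorem 1.7 and Lemma 3.9]{EMR19}}]\label{theo:emr}
For every $\delta>0$ there is a compact set $K\subseteq\overline\Q$ with the following property. Let $X,Y\in\T$ and $\theta\in[0,1]$. The number of $\mc$ such that $0<r\le R$, $q_s\in\Q$, and the projection of $\{a_tq_s\}_{0\le t\le r}$ spends time at least $\theta r$ outside $K$, is $O_{X,Y,\delta}(e^{(h-\theta+\delta)R})$.
\end{theorem}

\begin{theorem}\label{theo:small}
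For every $\epsilon\in(0,1)$ there are $\kappa>0$ and a $(1-\epsilon)$-sparse set outside which $\sigma_2^+(\mc)\preceq_\epsilon e^{(1-\kappa)|\mc|}$.
\end{theorem}

\begin{proof}
The differentials on $o$ with a multiple zero form a closed, nowhere dense cone. By Teichmüller's theorem and Baire's theorem, we can fix $Y\in\T$ such that $\mc.Y\ne o$ and $q_s(o,\mc.Y)\in\Q$ for all $\mc$. Apply Theorem \ref{theo:emr} with $X=o$, $\delta=\epsilon/2$, and $\theta=1-\epsilon/2$. Outside a $(1-\epsilon)$-sparse set, the orbit segment spends time at least $\epsilon r/2$ in $K$.

Let $t_1\le t_2$ be its first and last times in $K$. By \eqref{eq:forni}, we have $s_2(a_{t_1}q_s,t_2-t_1)\le e^{t_2-t_1-\kappa r}$, where $\kappa:=\min\{1,c_K\epsilon/2\}$. The product $i(\alpha,\Re(q))\,i(\mc.\beta,\Im(q))$ is constant along the flow, and it equals the main term when $q=q_s$. So Proposition \ref{prop:rankone}, applied at $a_{t_1}q_s$, gives for $\alpha,\beta\in\Gamma$,
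\[
|E_{o,Y}(\mc;\alpha,\beta)|\preceq_\epsilon e^{t_2-t_1-\kappa r}\cdot e^{t_1}\ell_\alpha(q_s)\cdot e^{r-t_2}\ell_{\mc.\beta}(q_e)\preceq e^{(1-\kappa)r}.
\]
Now use \eqref{eq:lower}.
\end{proof}

\section{Mapping classes with large error terms}

\subsection*{Outline of this section.}
We give two constructions. Proposition \ref{prop:many} produces many mapping classes for which the error is as large as the main term. Proposition \ref{prop:amp} increases $\sigma_2$ by a factor of about $N$ while increasing $e^{|\mc|}$ by a factor of $O(N)$.

\subsection*{Dehn--Thurston coordinates.}
Fix a pants decomposition. Each of its curves $\delta$ has an intersection coordinate $m_\delta=i(\delta,\cdot)$ and a twist coordinate $t_\delta$ on $\mf$. With suitable sign conventions, the Dehn twist $T_\delta$ replaces $t_\delta$ by $t_\delta+m_\delta$ and fixes all other coordinates \cite{PH92}. The function $|t_\delta|$ is homogeneous, and it is a Lipschitz function of the intersection numbers with finitely many simple closed curves; see \cite[Appendix C]{FLP12} and \cite[Proposition 9.3]{Ara21a}. We also use the elementary bound
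\begin{equation}\label{eq:twist}
\ell(T_\delta^n.\gamma)\le\ell(\gamma)+|n|\,i(\gamma,\delta)\,\ell(\delta)
\end{equation}
for closed curves $\gamma$. With \eqref{eq:growth}, it gives $e^{|T_\delta^n|}\preceq_\delta1+|n|$.

\begin{lemma}\label{lem:minor}
Let $\beta_1,\beta_2$ be currents of length $O(1)$, and let $\psi_j=i(\alpha_j,\cdot)$ for fixed currents $\alpha_1,\alpha_2$. Then, for every $\mc\in\mcg$,
\[
\big|\det(\psi_j(\mc.\beta_l))_{j,l=1,2}\big|\preceq_{\psi_1,\psi_2}e^{|\mc|}\,\sigma_2^+(\mc).
\]
The same holds for $\psi_j=|t_{\delta_j}|$ if $\beta_1,\beta_2$ are measured foliations.
\end{lemma}

\begin{proof}
Take $X=Y=o$ and put $c_l:=e^{|\mc|}\,i(\mc.\beta_l,\Im(q_e))\preceq e^{|\mc|}$. In both cases, \eqref{eq:upper} gives
\[
\psi_j(\mc.\beta_l)=c_l\,\psi_j(\Re(q_s))+O_{\psi_j}(\sigma_2^+(\mc)).
\]
The main terms form a matrix of rank at most one, and $\sigma_2^+(\mc)\preceq e^{|\mc|}$.
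\end{proof}

\subsection*{Reducible mapping classes.}
We need the curve counting theorem of Mirzakhani \cite{Mir16}, in the generality proved by Erlandsson and Souto \cite{ES22}. Consider a finite area hyperbolic surface of genus $g'\ge1$ with $n'$ cusps, and an essential multicurve on it, not necessarily simple. The number of multicurves in its mapping class group orbit with length at most $L$ is asymptotic to a positive multiple of $L^{6g'-6+2n'}$.

\begin{proposition}\label{prop:many}
For all large $L$, there are $\succeq L^{6g-7}$ mapping classes with $\sigma_2(\mc)\succeq L\succeq e^{|\mc|}$.
\end{proposition}

\begin{proof}
Fix a non-separating simple closed curve $\delta$, a pants decomposition containing it, and a simple closed curve $\eta$ with $i(\eta,\delta)=1$. Fix two simple closed curves $a,b$ that fill $S_g\setminus\delta$, and put $c:=a+b$. The only measured foliations that do not intersect $c$ are the multiples of $\delta$. In particular, $c+\eta$ intersects every measured foliation. Also, $i(c,\cdot)$ is positive on the closed cone $Z:=\{|t_\delta|\le m_\delta\}\subseteq\mf$. By compactness,
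\begin{equation}\label{eq:cone}
\ell(\xi)\preceq i(c,\xi)\qquad\text{for }\xi\in Z .
\end{equation}
The cone $Z$ contains every non-peripheral simple closed curve of $S_g\setminus\delta$.

Regard $S_g\setminus\delta$ as a surface of genus $g-1$ with two cusps. On its simple closed curves, $i(c,\cdot)$ is comparable to hyperbolic length. By the counting theorem, there are $\succeq L^{6g-8}$ elements $\mff$ of the stabilizer of $\delta$ such that the multicurves $\mff.c$ are distinct and $i(c,\mff.c)\asymp L$. Since $i(c,\mff^{-1}.c)=i(c,\mff.c)$, inequality \eqref{eq:cone} gives $\ell(\mff^{\pm1}.c)\preceq L$.

Multiplying $\mff$ on the left by a power of $T_\delta$ does not change $\mff.c$. As $m_\delta(\mff.\eta)=1$, we may therefore assume that $\mff.\eta\in Z$. Then
\[
\ell(\mff.\eta)\preceq i(c,\mff.\eta)=i(\mff^{-1}.c,\eta)\preceq L .
\]

Let $\mc:=T_\delta^n\mff$ with $n\ge0$. The numbers $i(c,\mc.c)\asymp L$, $i(c,\mc.\eta)\preceq L$, and $i(\eta,\mc.c)\preceq L$ do not depend on $n$. The twist inequality \cite[Appendix A]{FLP12} gives
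\[
i(\eta,\mc.\eta)\ge n-i(\eta,\mff.\eta)\ge n-O(L).
\]
Hence, for a large enough constant $C$ and all $n\in[CL,2CL]$,
\[
i(c,\mc.c)\,i(\eta,\mc.\eta)-i(c,\mc.\eta)\,i(\eta,\mc.c)\succeq L^2 .
\]
For these $n$, \eqref{eq:twist} gives $\ell(\mc.(c+\eta))\preceq L$, so $e^{|\mc|}\preceq L$ by \eqref{eq:growth}. Lemma \ref{lem:minor} now gives $\sigma_2^+(\mc)\succeq L$, and hence $\sigma_2(\mc)\succeq L$ for large $L$. The classes $T_\delta^n\mff$ are distinct, and there are $\succeq L\cdot L^{6g-8}$ of them.
\end{proof}

\subsection*{Amplification.}

\begin{proposition}\label{prop:amp}
For every integer $N\ge1$ there is a set $F_N\subseteq\mcg$ of $O(1)$ elements, each satisfying $e^{|\mff|}\preceq N$, with the following property. For every $\mc$ with $\sigma_2(\mc)$ larger than a fixed constant, some $\mff\in F_N$ satisfies $\sigma_2^+(\mff\mc)\succeq N\sigma_2(\mc)$.
\end{proposition}

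\begin{proof}
The action of $\mcg$ on the compact space of projective measured foliations is minimal \cite[Exposé 6]{FLP12}. The foliations that intersect every curve of $\Gamma$ form a non-empty open set. So there is a finite set $F\subseteq\mcg$ such that every $\xi\in\mf$ admits $\mff_0\in F$ with $i(\gamma,\mff_0.\xi)\asymp\ell(\xi)$ for all $\gamma\in\Gamma$. Let $F_N$ consist of the elements
\[
(T_{\delta_1}T_{\delta_2})^{n}\mff_0,\qquad \mff_0\in F,\quad n\in\{0,N,2N,\dots,10N\},
\]
where $\delta_1,\delta_2\in\Gamma$ are distinct and disjoint. This set has the required size, and its elements satisfy the required bound.

Given $\mc$, take $X=Y=o$, so that $r=|\mc|$. Choose $\mff_0$ for $\xi=\Re(q_s)$. Put $\mc':=\mff_0\mc$ and $\beta_1:=\mc^{-1}.\Re(q_e)$. Then $\ell(\beta_1)\asymp1$ and $i(\gamma,\mc'.\beta_1)\asymp e^r$ for all $\gamma\in\Gamma$. Applying \eqref{eq:upper} to $\mc'$ shows that the matrix with entries $i(\gamma,\mc.\gamma')=i(\mff_0.\gamma,\mc'.\gamma')$ is within $O(\sigma_2^+(\mc'))$ of a matrix of rank at most one. So $\sigma_2(\mc')\succeq\sigma_2(\mc)$ if $\sigma_2(\mc)$ is large.

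Let $\Delta$ be the maximum of $|\det(i(\delta_j,\mc'.\beta_l))_{j,l=1,2}|$ over $\beta_2\in\Gamma$ and distinct, disjoint $\delta_1,\delta_2\in\Gamma$. For fixed $\beta_2$, the ratio $i(\gamma,\mc'.\beta_2)/i(\gamma,\mc'.\beta_1)$ changes by $O(\Delta e^{-2r})$ when $\gamma$ is replaced by a disjoint curve of $\Gamma$. By the chain condition on $\Gamma$, the same holds for any two curves of $\Gamma$. So every column of the intersection matrix of $\mc'$ is within $O(\Delta e^{-r})$ of a multiple of the vector $(i(\gamma,\mc'.\beta_1))_{\gamma\in\Gamma}$. Therefore
\[
\Delta\succeq e^r\sigma_2(\mc')\succeq e^r\sigma_2(\mc).
\]

Choose $\delta_1,\delta_2,\beta_2$ attaining $\Delta$. Use a pants decomposition containing $\delta_1$ and $\delta_2$, fixed in advance for each such pair. Put $m_{jl}:=m_{\delta_j}(\mc'.\beta_l)\ge0$, $t_{jl}:=t_{\delta_j}(\mc'.\beta_l)$, and
\[
D(n):=\det\big(|t_{jl}+n\,m_{jl}|\big)_{j,l=1,2} .
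\]
Each of the four functions $n\mapsto t_{jl}+nm_{jl}$ changes sign at most once. So on one of the five intervals $[2pN,(2p+2)N]$, $0\le p\le4$, none of them changes sign. On that interval $D$ is a polynomial of degree at most two. Its quadratic coefficient is $\pm m_{11}m_{22}\pm m_{12}m_{21}$, which is at least $\Delta$ in absolute value.

Taking a second difference with step $N$, we find $n\in\{0,N,\dots,10N\}$ with $|D(n)|\ge N^2\Delta/2$. Put $\mff:=(T_{\delta_1}T_{\delta_2})^n\mff_0\in F_N$. By Lemma \ref{lem:minor},
\[
N^2e^r\sigma_2(\mc)\preceq|D(n)|\preceq e^{|\mff\mc|}\,\sigma_2^+(\mff\mc)\preceq Ne^r\,\sigma_2^+(\mff\mc).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection*{Outline of this section.}
We now assemble the results of \S\S4--6. For $X,Y\in\K$ we have $r=|\mc|+O_\K(1)$ and $\ell_\alpha(X)\asymp_\K\ell(\alpha)\asymp_\K\ell_\alpha(Y)$. We use these facts without comment.

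\begin{proof}[Proof of Theorem \ref{theo:exp}]
The expansion is Theorem \ref{theo:det}, and the bounds on $\sigma_j^+$ are Theorem \ref{theo:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Let $M$ be the set $M_\epsilon$ of Theorem \ref{theo:count}, which does not depend on $X,Y,\alpha,\beta$. Outside it, $\sigma_2^+(\mc)\le e^{(\lambda_2+\epsilon)|\mc|}$. Apply \eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:sharp}]
For (1), we may assume $\epsilon<\lambda_2$. Outside $M_{\epsilon/2}$ we have $\sigma_2(\mc)\ge e^{(\lambda_2-\epsilon/2)|\mc|}-1$. By \eqref{eq:lower}, the claim holds after adding a finite set to $M_{\epsilon/2}$.

For (2), let $M^*$ be the set of $\mc$ with $\max_{\alpha,\beta\in\Gamma}|E_{X,Y}(\mc;\alpha,\beta)|\ge re^{\lambda_2r}$. A finite union of sparse sets is sparse, so it is enough to show that $M^*$ is not sparse.

Fix $0<\rho<\lambda_2$ and put $\epsilon:=\rho(1-\lambda_2)/2$. By \cite{ABEM12} and Theorem \ref{theo:count}, for large $R$ there are $\succeq e^{hR}$ mapping classes with
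\[
R-1<|\mc|\le R,\qquad\sigma_2(\mc)\succeq e^{(\lambda_2-\epsilon)R}.
\]
Apply Proposition \ref{prop:amp} to each of them, with $N:=\lceil e^{\rho R}\rceil$. As $F_N$ has $O(1)$ elements, we obtain $\succeq e^{hR}$ distinct classes $\mc'=\mff\mc$. They satisfy $|\mc'|\le(1+\rho)R+O(1)$ and
\[
\sigma_2^+(\mc')\succeq e^{(\rho+\lambda_2-\epsilon)R}=e^{\epsilon R}\,e^{\lambda_2(1+\rho)R}\succeq e^{\epsilon R}\,e^{\lambda_2|\mc'|}.
\]
By \eqref{eq:lower}, they all belong to $M^*$ when $R$ is large. So $M^*$ is not $\kappa$-sparse for any $\kappa>h-h/(1+\rho)$. Let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:exc}]
Part (1) follows from Theorem \ref{theo:small} and \eqref{eq:upper}. Part (2) follows from \eqref{eq:lower} and Proposition \ref{prop:many}, with $L$ a small constant multiple of $e^R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:thu}]
Take $\beta$ in Theorem \ref{theo:main} to be the Liouville current of $Y$, so that $i(\cdot,\mc.\beta)=\ell_{(\cdot)}(\mc.Y)$. Since $\Im(q_s)=e^r\Im(q_e)$, this gives the first estimate. Divide it by $\ell_\alpha(X)$ and take the supremum over simple closed curves $\alpha$. By Thurston's formula for $d_{\mathrm{Thu}}$ as the logarithm of the supremum of length ratios \cite{Thu98},
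\[
e^{d_{\mathrm{Thu}}(X,\mc.Y)}=D_X(\Re(q_s))\cdot\ell_{\Im(q_e)}(\mc.Y)\cdot e^r+O_{\K,\epsilon}\big(e^{(\lambda_2+\epsilon)r}\big).
\]
By compactness, $D_X(\Re(q_s))\cdot\ell_{\Im(q_e)}(\mc.Y)\asymp_\K1$. Taking logarithms gives the second estimate for large $r$. For bounded $r$, all of its terms are bounded.
\end{proof}

\end{document}
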